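\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Completeness of the Double Fibration Transform\\ for Cycle Spaces of Flag Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbb C}
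\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\begin{document}
\maketitle

\begin{abstract}
Let $G_0$ be a real form of a complex semisimple group $G$, and let $\cU\subset G/K$ be the universal cycle space of its flag domains. To every irreducible representation $\tau$ of $K$ we attach a complex $G_0$--manifold $Y_\tau$, fibered over a flag domain, and a holomorphic vector bundle $\E_\tau\to Y_\tau$. The cohomology of $\E_\tau$ lives in one degree. Its double fibration transform is injective, and the image is the solution space of an explicit finite system of differential equations on $\cU$. No regularity is assumed of $\tau$. The main result is that these transforms are complete: the space of \emph{all} holomorphic sections of any homogeneous vector bundle on $\cU$ has a canonical finite filtration whose quotients are direct sums of these cohomology spaces. The multiplicities are the $K$--multiplicities of the tempered representations with real infinitesimal character.
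\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simply connected complex semisimple Lie group, $G_0$ a real form without compact factors, and $K$ the complexification of a maximal compact subgroup $K_0\subset G_0$. A flag domain is an open $G_0$--orbit $D$ in a flag manifold $Z=G/Q$. It contains a unique complex $K_0$--orbit $C_0$, say of dimension $q$. Moving $C_0$ inside $D$ by elements of $G$ gives the cycle space of $D$. Apart from well understood exceptions this is always the same Stein domain $\cU\subset G/K$ (see \cite{FHW}). Restriction of cohomology classes to cycles defines the double fibration transform
$$\cP:H^q(D;\cO(\E))\to H^0(\cU;\cO(\E')).$$
Huckleberry and Wolf \cite{HW} proved that $\cP$ is injective for sufficiently negative homogeneous bundles $\E$, and they posed the description of its image as the other basic problem. We also consider the converse question: how much of the function theory of the cycle space comes from cohomology?

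The case $G_0=SU(1,1)$ suggests an answer. Here $\cU$ is a product of two disks, with homogeneous line bundles $\W_n$, $n\in\mathbb Z$. For $n\geqq2$ the transform reaches only those sections of $\W_n$ which come from one of the disks. They form the kernel of an invariant Cauchy--Riemann operator from $\W_n$ to $\W_{n-2}$. But that operator is surjective on sections. So the space of all sections of $\W_n$ is built from the images of the transforms for $n,n-2,\dots$, until the process stops at $\W_0$ or $\W_1$.

For $G_0=SL_3(\mathbb R)$ a new feature appears. The representations attached to the open orbit $D$ in the full flag manifold have a continuous parameter, and a bundle of finite rank on $D$ sees only finitely many of its values. To see all of them we replace $D$ by a $4$--dimensional complex manifold which is fibered over $D$ in strips.

In general, let $W_\tau$ be an irreducible $K$--module, put $\W_\tau=G\times_KW_\tau^*$, and write
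$$\Gamma(\tau)=H^0(\cU;\cO(\W_\tau)).$$
Vogan's theory of lowest $K$--types \cite{V1} associates to $\tau$ a norm $\|\tau\|$, a parabolic subgroup $Q=LU$, and an irreducible tempered representation $\pi_\tau$ with real infinitesimal character and lowest $K$--type $\tau$. Let $Y_\tau$ be the open subset of $G/(K\cap L)U$ swept out by the cycles parametrized by $\cU$. It carries a natural bundle $\E_\tau$. We prove the following (Theorems \ref{range} and \ref{complete}).

\begin{itemize}
\item[(A)] \emph{The cohomology of $\E_\tau\to Y_\tau$ vanishes except in the dimension $q=q(\tau)$ of the cycles. In that degree $\cP$ is an isomorphism onto the space of sections in $\Gamma(\tau)$ that are killed by all invariant differential operators into bundles $\W_\eta$ with $\|\eta\|<\|\tau\|$. An explicit list of $q+1$ operators, of order at most $q+1$, suffices.}
\item[(B)] \emph{For every $K$--type $\gamma$, the Fr\'echet $G_0$--module $\Gamma(\gamma)$ has a canonical finite filtration by closed submodules, with}
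$$\operatorname{gr}\Gamma(\gamma)\ \cong\ \bigoplus_\tau H^{q(\tau)}(Y_\tau;\cO(\E_\tau))^{\oplus[\pi_\tau:\gamma]} .$$
\end{itemize}
Here $[\pi_\tau:\gamma]$ is the multiplicity of $\gamma$ in $\pi_\tau$. The sections in (B) are subject to no eigenvalue equation and no growth condition. We also obtain a Borel--Weil theorem for the whole admissible dual (Corollary \ref{BW}).

When $L$ is a torus inside $K$, the manifold $Y_\tau$ is a flag domain, and for very regular $\tau$ statement (A) is the holomorphic form of Schmid's theorem on the discrete series \cite{S}. That theorem was extended to sufficiently negative bundles on measurable flag domains in \cite{BKZ} and \cite{Wo1}, and carried over to the cycle space in \cite{WZ} and \cite{HW}. Arbitrary standard modules have been realized by hyperfunctions on lower--dimensional orbits (\cite{SW2}, \cite{KaS}), and bundles of infinite rank on flag domains were treated in \cite{Wo2}. Those realizations concern one module of finite length at a time. To our knowledge no decomposition such as (B) was known. It is a holomorphic counterpart of the proposal of Gelfand and Gindikin \cite{GG} to realize each series of representations on a complex manifold of its own.

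Several of the tools are borrowed. The contractibility argument starts from the Schubert slices of \cite{HW}, and our exhaustion function builds on that of Schmid and Wolf \cite{SW1}. The algebra rests on theorems of Vogan \cite{V1} and Delorme \cite{D1}. Filtration by the size of $K$--types is familiar from Paley--Wiener theory and operator algebras (\cite{DS}, \cite{D2}, \cite{Af}, \cite{Br}). Our polytope estimates are modeled on those of \v Spenko and Van den Bergh \cite{SVdB}, and the homological argument on the theory of highest weight categories \cite{CPS}.

In \S2 we collect what is needed about $\cU$ and about $K$--types. The double fibration is constructed in \S3, and a vanishing theorem for $Y_\tau$ is proved in \S4. In \S5 the transform is expressed through a universal $(\fg,K)$--module, and in \S6 these modules are shown to filter the projective ones. The main theorems follow in \S7.

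\section{Basics of the Cycle Space and of $K$--types}

\noindent{\bf The universal domain.}
Let $\theta$ be the Cartan involution, $\fg=\fk+\fs$ the complexified Cartan decomposition, and $x_0\in G/K$ the base point. A bar denotes conjugation over $\fg_0$. Let $\omega$ be the set of $\xi\in\fs_0$ such that all eigenvalues of $\operatorname{ad}\xi$ lie in $(-\frac\pi2,\frac\pi2)$. Then
$$\cU=G_0\exp(i\omega).x_0,\qquad\text{and we put}\qquad \Omega=\{g\in G: g.x_0\in\cU\}.$$
We use the following known facts.

\begin{prop}\label{known}
{\rm(1) \cite{AkG}} The map $(\xi',\xi)\mapsto\exp(\xi')\exp(i\xi).x_0$ is a diffeomorphism $\fs_0\times\omega\to\cU$.

{\rm(2) \cite{BHH}} $\cU$ is Stein. It carries a smooth $G_0$--invariant strictly plurisubharmonic function $\varrho\geqq0$ such that $\xi\mapsto\varrho(\exp(i\xi).x_0)$ is an exhaustion of $\omega$.

{\rm(3) \cite{H}, \cite{FHW}} If $G_0=K_0A_0N_0$ is an Iwasawa decomposition, then $\cU$ lies in the open orbit of any Borel subgroup containing $A_0N_0$. For every flag domain $D$ and every $g\in\Omega$ one has $gC_0\subset D$.

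{\rm(4) \cite{KrS}} The $K$--finite matrix coefficients of an irreducible admissible representation of $G_0$ extend holomorphically to $\Omega$.
\end{prop}

\begin{lem}\label{closed}
The sets $\{\varrho\leqq c\}$ are closed in $G/K$.
\end{lem}

\begin{proof}
Choose a nonzero regular function $f$ on $G/K$ which is an eigenfunction of a Borel subgroup as in (3), with regular $A_0$--weight $\Lambda$. It has no zeros on $\cU$. Write $g\in G_0$ as $k_1ak_2$, with $a$ in the closed chamber for which $\Lambda$ is dominant. Then
$$f(k_1^{-1}g\exp(i\xi).x_0)=a^\Lambda f(k_2\exp(i\xi).x_0).$$
If $\xi$ stays in a compact subset of $\omega$ and $g\exp(i\xi).x_0$ stays in a compact subset of $G/K$, then $a^\Lambda$ is bounded. Hence $g$ is bounded, and the assertion follows.
\end{proof}

\noindent{\bf The norm of a $K$--type.}
Fix a Cartan subalgebra $\ft_0\subset\fk_0$ and a positive root system for $\fk$, with half sum $\rho_c$ and Weyl group $W_K$. We identify $K$--types with their highest weights in the Euclidean space $i\ft_0^*$. Let $\beta$ run over the nonzero weights of $\fs$, with multiplicity, and consider the polytope
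$$\cS=\Big\{\sum c_\beta\beta:\ 0\leqq c_\beta\leqq\tfrac12\Big\}.$$
It is invariant under $W_K$ and under $-1$. Let $p(x)$ be the point of $\cS$ nearest to $x$, and define
$$\lambda(\tau)=\tau+\rho_c-p(\tau+\rho_c),\qquad \|\tau\|=|\lambda(\tau)|=\dist(\tau+\rho_c,\cS).$$
Only finitely many $K$--types have norm below a given bound, and dual $K$--types have the same norm.

The vector $\lambda=\lambda(\tau)$ is dominant. For if $\langle\lambda,\alpha\rangle<0$ with $\alpha$ a positive root of $\fk$, then $p=p(\tau+\rho_c)$ satisfies $\langle p,\alpha\rangle>0$, and moving $p$ toward $s_\alpha p$ brings it closer to $\tau+\rho_c$.

Moreover $\lambda$ is Vogan's parameter. To see this, put $h_{\fs}(y)=\frac12\sum\max(\langle\beta,y\rangle,0)$, the support function of $\cS$, and define $h_{\fg}$ in the same way from the weights of $\fg$. Then $\lambda$ is the unique maximum point of $\langle\tau+\rho_c,y\rangle-h_{\fs}(y)-\frac12|y|^2$. This function dominates $\langle\tau+2\rho_c,y\rangle-h_{\fg}(y)-\frac12|y|^2$, with equality for dominant $y$. So $\lambda$ maximizes the latter as well. Since $h_{\fg}$ is invariant under the Weyl group of $(\fg,\ft)$, the maximum lies in any closed chamber containing $\tau+2\rho_c$, and there $h_{\fg}=\langle\rho,\cdot\rangle$. Thus $\lambda$ is the projection of $\tau+2\rho_c-\rho$ onto that chamber. This is Carmona's description of Vogan's parameter; see \cite{SV}. In particular, the $K$--types of smallest norm in an irreducible module are its lowest $K$--types \cite{V1}.

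\medskip\noindent{\bf The parabolic subgroup.}
Fix $\tau$ and $\lambda=\lambda(\tau)$. Let $\fl$ and $\fu$ be the sums of the $\ft$--weight spaces of $\fg$ whose weights have, respectively, zero and \emph{negative} inner product with $\lambda$. They define a $\theta$--stable parabolic subgroup $Q=LU$, and $\bar\fu$ is the opposite nilradical. Put
$$K_L=K\cap L,\qquad L_0=G_0\cap L,\qquad C_0=K/(K\cap Q),\qquad q=\dim C_0=\dim(\fu\cap\fk).$$
The groups $K_L$ and $L_0$ are connected. As $\lambda$ is rational, a negative multiple of it defines a one--parameter group $\chi:\C^*\to K_L$ with centralizer $L$ and positive weights on $\fu$.

Let $T$ be the irreducible $K_L$--module with highest weight $\tau$, and let
$$E=E_\tau=T\otimes\Lambda^q(\fu\cap\fk)^*.$$
The group $U$ acts trivially on both. For a $(K\cap Q)$--module $N$, let $I^b(N)$ be the $b$--th cohomology of the associated bundle on $C_0$. By Bott's theorem $I^0(T)=W_\tau$ and $I^b(T)=0$ for $b>0$. Inducing in stages from a Borel subgroup, one also has:
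\begin{equation}\label{bott}
\text{if $\eta$ occurs in $I^b(N\otimes T)$, then $\eta+\rho_c\in W_K(\tau+\rho_c+\beta)$ for a weight $\beta$ of $N$.}
\end{equation}

Let $\sigma$ be half the sum of the weights of $\bar\fu\cap\fs$, and let $\cS_L$ be the polytope formed from $\fl\cap\fs$. The face of $\cS$ on which $\langle\cdot,\lambda\rangle$ is largest is $\sigma+\cS_L$, and it contains $p(\tau+\rho_c)$.

\begin{lem}\label{weights}
Put $x=\tau+\rho_c$.

{\rm(1)} If $\beta$ is a weight of $\Lambda^j(\fu\cap\fs)$ with $j\geqq1$, then $\dist(x+\beta,\cS)<|\lambda|$.

{\rm(2)} If $\langle\beta,\lambda\rangle\geqq0$, then $\dist(x+\beta,\cS)\geqq|\lambda|$. Equality implies $\langle\beta,\lambda\rangle=0$ and $x+\beta-p(x+\beta)=\lambda$.
\end{lem}

\begin{proof}
(1) Adding $\beta$ to $\sigma$ replaces some of the terms $\frac12\beta'$ of $\sigma$ by $-\frac12\beta'$. So $p'=p(x)+\beta$ lies in $\cS$, and $x+\beta-p'=\lambda$. Since $\langle p(x)-p',\lambda\rangle>0$, moving $p'$ toward $p(x)$ brings it closer to $x+\beta$.

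(2) For every $p'\in\cS$ we have $\langle x+\beta-p',\lambda\rangle\geqq|\lambda|^2+\langle\beta,\lambda\rangle$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The Double Fibration Attached to a $K$--type}

Let $z_0$ be the base point of $Z=G/Q$. Then $D=G_0.z_0\cong G_0/L_0$ is a flag domain with base cycle $C_0$. Put $H=K_LU$ and define
$$Y=Y_\tau=\Omega H/H\subset G/H,\qquad \E=\E_\tau=(G\times_HE^*)|_Y,\qquad \mathfrak X=\Omega/(K\cap Q).$$
Since $K\cap H=K\cap Q$, there is a holomorphic double fibration
$$Y\ \stackrel{\mu}{\longleftarrow}\ \mathfrak X\ \stackrel{\nu}{\longrightarrow}\ \cU .$$
The map $\nu$ is a bundle with fiber $C_0$, and $\mu$ embeds its fibers in $Y$ as compact cycles. Serre duality gives $H^q(C_0;\cO(\E))=I^0(T)^*=W_\tau^*$. Restriction to the cycles therefore defines the transform
\begin{equation}\label{DFT}
\cP:H^q(Y;\cO(\E))\to H^q(\mathfrak X;\cO(\mu^*\E))=\Gamma(\tau).
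\end{equation}
It is $G_0$--equivariant. It is also continuous, being given by integration of Dolbeault forms over the cycles. If $\lambda=0$, then $Y=\cU$, $q=0$, and $\cP$ is the identity.

\begin{prop}\label{fibers}
Let $F_L=\cU\cap L.x_0\subset L/K_L=Q/H$. Then $F_L=L_0\exp(i(\omega\cap\fl)).x_0$, and the projection $G/H\to Z$ realizes $Y$ as the bundle $G_0\times_{L_0}F_L$ over $D$. The fibers of $\Omega/K_L\to Y$ are contractible.
\end{prop}

\begin{proof}
Consider $F=\cU\cap Q.x_0=\{g.x_0\in\cU: z_0\in gC_0\}$. It is a closed submanifold of $\cU$, so it is Stein. We first recall from \cite[\S\S5--6]{HW} why it is connected. For a suitable Iwasawa decomposition, $\Sigma=A_0N_0.z_0$ is a Schubert slice. It is a cell, and every cycle $gC_0$ with $g\in\Omega$ meets it transversally in exactly one point. This gives a smooth $A_0N_0$--equivariant map $\cU\to\Sigma$, which is a fiber bundle with fiber $F$. Since $\cU$ is connected and $\Sigma$ is simply connected, $F$ is connected.

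The map $(l,\xi)\mapsto l\exp(\xi).x_0$ identifies $Q.x_0$ with the vector bundle $L\times_{K_L}(\fu\cap\fs)$. The group $\chi(\C^*)$ acts linearly on its fibers with positive weights, so $\chi(t).x$ is also defined for $t=0$. The circle $\chi(S^1)\subset K_0$ preserves $F$. Let
$$F'=\{x\in F:\ \chi(t).x\in F\text{ for all }|t|\leqq1\}.$$
This set is open and contains $x_0$. Let $r$ be a $\chi(S^1)$--invariant plurisubharmonic exhaustion of $F$. For $x\in F'$ and $|t|\leqq1$ the maximum principle gives $r(\chi(t).x)\leqq r(x)$. Hence $F'$ is closed in $F$, and so $F'=F$.

It follows that the bundle projection maps $F$ onto $F_L$, and that $\chi(t)$ contracts each fiber of $F\to F_L$ to a point. By Proposition \ref{known}(3) we have $\Omega\subset G_0Q$. Therefore $Y=G_0\times_{L_0}F_L$. Over $lH\in F_L$, the fiber of $\Omega/K_L\to Y$ is
$$\{u\in U: lu\in\Omega\}\ \cong\ \{\xi\in\fu\cap\fs: l\exp(\xi).x_0\in F\}\times(U\cap K),$$
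which is contractible. Finally, the points of $F_L$ are fixed by $\chi(S^1)$. In the coordinates of Proposition \ref{known}(1) the fixed points are those with $\xi',\xi\in\fl$. This gives the description of $F_L$.
\end{proof}

\section{An Exhaustion Function}

The following vanishing theorem is the analytic input for completeness. It plays the role that surjectivity of the Cauchy--Riemann operator played for $SU(1,1)$.

\begin{thm}\label{vanishing}
$Y$ has a smooth exhaustion function whose Levi form has at least $\dim Y-q$ positive eigenvalues at every point. Consequently $H^p(Y;\mathcal F)=0$ for $p>q$ and every coherent analytic sheaf $\mathcal F$.
\end{thm}

\begin{proof}
The second assertion follows from the first by \cite{AnG}. The exhaustion is a sum of three functions.

\smallskip\noindent\emph{The base.} Here we follow \cite{SW1}. Let $d=\dim\fu$ and embed $Z$ in $\mathbb P(\Lambda^d\fg)$ as the orbit of the line $\C v_0=\Lambda^d\fu$. The Killing form gives $\Lambda^d\fg$ a positive definite Hermitian form $(\ ,\ )$, invariant under the compact real form, such that $(v,\theta v')$ is $G_0$--invariant. Write $\theta v_0=\varepsilon v_0$ and put $b(v)=\varepsilon(v,\theta v)$. Then $b>0$ on $D$.

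If $b\ne0$ at $z\in Z$, the Killing form pairs the nilradical $\fu_z$ nondegenerately with $\bar\fu_z$. Then $\fu_z\cap\bar\fu_z=0$, and $G_0.z$ is open. So $b$ vanishes on the boundary of $D$, and
$$\psi([v])=\log(v,v)-\log b(v)\geqq0$$
is an exhaustion of $D$. Its Levi form is $\Theta_u+\Theta_0$, where $\Theta_u$ is the Fubini--Study form and $\Theta_0$ is $G_0$--invariant. For $0\ne\xi\in\fu\cap\fs$, the vector $\bar\xi v_0$ is nonzero and has $\theta$--eigenvalue $-\varepsilon$. It is thus orthogonal to $v_0$, and $b(\bar\xi v_0)<0$. Hence $\Theta_0$ is positive definite on $(\bar\fu\cap\fs).z_0$.

\smallskip\noindent\emph{The affine fiber.} Embed $L/K_L$ as a closed orbit in an $L$--module. This makes $G/H$ a closed submanifold of a holomorphic vector bundle over $Z$. Choose a Hermitian metric on that bundle and put $\psi'(y)=\log(1+|y|^2)$. As $Z$ is compact, the curvature of the metric is bounded. So the Levi form of $\psi'$ is at least $-n\Theta_u$ for some $n>0$.

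\smallskip\noindent\emph{The boundary of the fiber.} Let $\varphi$ be the $G_0$--invariant function on $Y=G_0\times_{L_0}F_L$ which equals $\varrho$ on $F_L$. Every $G_0$--orbit in $Y$ contains a point $y=aH$ with $a\in\exp(i(\omega\cap\fl))$. There
$$T_yY=\bar\fu.y\oplus T_yF_L .$$
The circle $\chi(S^1)$ fixes $y$. It has nonzero weights on the first summand and acts trivially on the second. So the two are orthogonal for the Levi form of $\varphi$, and that form is positive definite on the second.

We claim that it vanishes on $(\bar\fu\cap\fs).y$. Let $\xi\in\fu\cap\fs$. Since $U$ fixes $y$,
$$\exp(t\bar\xi).y=\exp(t\bar\xi)\exp(\bar t\xi).y=\exp(t\bar\xi+\bar t\xi)\exp\big(\tfrac12|t|^2[\bar\xi,\xi]+O(|t|^3)\big).y .$$
The first factor on the right lies in $G_0$. So the Levi form on $\bar\xi.y$ equals $\frac12d\varphi(\zeta.y)$, where $\zeta=[\bar\xi,\xi]\in i\fk_0$. Averaging over $\chi(S^1)$, we may replace $\zeta$ by an element of $i\fk_0\cap\fl$.

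Conjugation of $G$ over the compact real form acts on $G/K$. It preserves $G_0$ and fixes $\exp(i\fs_0)$ pointwise, so it preserves $\varrho$. It sends $\exp(s\zeta)a$ to $\exp(-s\zeta)a$. Thus $\varrho(\exp(s\zeta)a.x_0)$ is an even function of $s\in\mathbb R$, and $d\varphi(\zeta.y)=0$. This proves the claim.

\smallskip\noindent\emph{The sum.} Put $\Psi=n\psi+\psi'+\varphi$. Its Levi form is at least $n\Theta_0$ plus that of $\varphi$. This lower bound is $G_0$--invariant. At $y$ it is positive definite on $(\bar\fu\cap\fs).y\oplus T_yF_L$, which has codimension $q$.

On a sublevel set of $\Psi$ all three summands are bounded. The bounds on $\psi$ and $\psi'$ confine it to a compact subset of $G_0\times_{L_0}L/K_L$, the part of $G/H$ over $D$. By Lemma \ref{closed}, the sublevel sets of $\varphi$ are closed in that space. So $\Psi$ is an exhaustion of $Y$.
\end{proof}

\section{An Algebraic Description of the Transform}

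Right translation makes the space $\cO(\Omega)_K$ of right $K$--finite holomorphic functions on $\Omega$ a $(\fg,K)$--module, with a commuting action of $G_0$ on the left. Modules are not assumed to be admissible. For a $(\fg,K)$--module $V$ put
$$\Sol(V)=\Hom_{\fg,K}(V,\cO(\Omega)_K).$$
The modules $P_\gamma=U(\fg)\otimes_{U(\fk)}W_\gamma$ are projective, and $\Sol(P_\gamma)=\Gamma(\gamma)$. Homomorphisms $P_\eta\to P_\gamma$ are the same as invariant differential operators from $\W_\gamma$ to $\W_\eta$.

Let $c_0<c_1<\cdots$ be the norms of the $K$--types. Let $\cC_k$ be the class of $(\fg,K)$--modules with no $K$--type of norm less than $c_k$, and let $V^k$ be the largest quotient of $V$ in $\cC_k$. Then
\begin{equation}\label{filtration}
\Gamma^k(\gamma):=\Sol(P_\gamma^k)
\end{equation}
is the closed subspace of $\Gamma(\gamma)$ killed by all invariant differential operators into bundles $\W_\eta$ with $\|\eta\|<c_k$. If $\|\tau\|=c_k$, we write $\Delta_\tau=P_\tau^k$.

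\medskip\noindent{\bf The relative de Rham complex.}
Let $V$ be a $(\fg,K)$--module, or the space $\cO(\Omega)$. Let $H^p_\tau(V)$ be the cohomology of the complex
$$C^p(V)=\Hom_{K_L}(\Lambda^p\fu\otimes E,V),$$
with the differential $d$ of $\fu$--cohomology. We give a cochain bidegree $(j,i)$ if it has $j$ arguments in $\fu\cap\fs$ and $i$ arguments in $\fu\cap\fk$. Then $d=d_0+d'$. Here $d_0$ preserves $j$ and is the differential of $(\fu\cap\fk)$--cohomology, while $d'$ raises $j$ by one or two.

Suppose that $V$ is $K$--finite. The Lie algebra description of cohomology on $C_0$, together with Serre duality, shows that the $d_0$--cohomology in bidegree $(j,i)$ is
\begin{equation}\label{E1}
\Hom_K\big(I^{q-i}(\Lambda^j(\fu\cap\fs)\otimes T),\,V\big).
\end{equation}
For $j=0$ this is $\Hom_K(W_\tau,V)$ if $i=q$, and zero otherwise. So restriction of cochains to $\fu\cap\fk$ defines a map
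$$\res:H^q_\tau(V)\to\Hom_K(W_\tau,V).$$
For $j\geqq1$, by (\ref{bott}) and Lemma \ref{weights}(1), only $K$--types of norm less than $\|\tau\|=c_k$ enter (\ref{E1}). Hence
\begin{equation}\label{lowest}
\text{for $V\in\cC_k$, the map $\res$ is bijective and $H^p_\tau(V)=0$ for $p\ne q$.}
\end{equation}

\begin{lem}\label{deRham}
$H^p(Y;\cO(\E))\cong H^p_\tau(\cO(\Omega)_K)$ for all $p$. For $p=q$ this isomorphism carries $\cP$ to $\res$.
\end{lem}

\begin{proof}
We argue as in \cite{EGW}. The manifold $\Omega/K_L$ is Stein, being the preimage of $\cU$ in the affine variety $G/K_L$. It submerses onto $Y$ with contractible fibers, by Proposition \ref{fibers}. By Buchdahl's theorem \cite{Bu}, the cohomology of $\E$ is therefore computed by global relative holomorphic forms. These form the complex $C(\cO(\Omega))$. The same applies to $\Omega/K_L\to\mathfrak X$, whose fiber is $U\cap K$. Pulling back to $\mathfrak X$ is then restriction of cochains to $\fu\cap\fk$.

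It remains to pass to $K$--finite functions. By the Casselman--Osborne theorem (see \cite{KV}), a fixed nonzero polynomial in the Casimir operator of $\fk$ kills the $d_0$--cohomology for every $V$. Expand in $K_0$--Fourier series. Both $\cO(\Omega)$ and $\cO(\Omega)_K$ are then the direct sum of the same finitely many isotypic components and a complement on which that polynomial is invertible. So the inclusion induces an isomorphism on $d_0$--cohomology, and hence on $d$--cohomology.
\end{proof}

\noindent{\bf Cohomological induction.}
Let $\Pi$ be the Bernstein functor, the left adjoint of restriction from $(\fg,K)$--modules to $(\fg,K_L)$--modules, and let $\Pi_b$ be its derived functors. For an $(\fl,K_L)$--module $J$ put
$$\cL_b(J)=\Pi_b(U(\fg)\otimes_{U(\fq)}J).$$
We recall the following from \cite[Chapters II--V]{KV}. As a $K$--module, $\Pi_b$ depends only on the underlying $(\fk,K_L)$--module. As such a module, $U(\fg)\otimes_{U(\fq)}J$ has an increasing filtration with quotients $U(\fk)\otimes_{U(\fq\cap\fk)}\big(J\otimes\Sym^n(\fs/\fq\cap\fs)\big)$, $n\geqq0$. The value of $\Pi_b$ on the $n$--th quotient is
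\begin{equation}\label{blattner}
I^{q-b}\big(J\otimes\Lambda^q(\fu\cap\fk)\otimes\Sym^n(\fs/\fq\cap\fs)\big).
\end{equation}
In particular $\cL_b=0$ for $b>q$.

Put $J_\tau=U(\fl)\otimes_{U(\fl\cap\fk)}E_\tau$. The next proposition is a universal form of Vogan's lowest $K$--type argument.

\begin{prop}\label{delta}
$\cL_b(J_\tau)=0$ for $b\ne q$, and $\cL_q(J_\tau)\cong\Delta_\tau$. For every $(\fg,K)$--module $V$ and all $p$,
$$H^p_\tau(V)\cong\Ext^{p-q}_{\fg,K}(\Delta_\tau,V),$$
and $\res$ is induced by the quotient map $P_\tau\to\Delta_\tau$. If $\|\tau\|=c_k$ and $V\in\cC_k$, then $\Ext^a_{\fg,K}(\Delta_\tau,V)=0$ for $a>0$.
\end{prop}

\begin{proof}
As a $K_L$--module, $J_\tau=E\otimes\Sym(\fl\cap\fs)$. By (\ref{blattner}), (\ref{bott}) and Lemma \ref{weights}(2), every $\cL_b(J_\tau)$ lies in $\cC_k$. Adjunction gives a spectral sequence
$$\Ext^a_{\fg,K}(\cL_b(J_\tau),V)\ \Longrightarrow\ \Ext^{a+b}_{\fg,K_L}(U(\fg)\otimes_{U(\fq)}J_\tau,V)=H^{a+b}_\tau(V).$$
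Let $b$ be minimal with $V=\cL_b(J_\tau)\neq0$. The identity of $V$ gives a nonzero class in $H^b_\tau(V)$. So $b=q$, by (\ref{lowest}), and the spectral sequence has only one row.

Now $\res$ is a natural map $\Hom_{\fg,K}(\cL_q(J_\tau),V)\to\Hom_{\fg,K}(P_\tau,V)$. It therefore comes from a homomorphism $P_\tau\to\cL_q(J_\tau)$. It is bijective for all $V\in\cC_k$, so that homomorphism identifies $\cL_q(J_\tau)$ with $P_\tau^k$. The last assertion follows from (\ref{lowest}).
\end{proof}

We also need the homomorphisms among the $\Delta_\tau$ of a given norm. Suppose that $\lambda(\eta)=\lambda$, and that $\chi$ acts on $J$ by the same character as on $E_\eta$. By Lemma \ref{weights}(2), $\eta$ does not occur in (\ref{blattner}) for $n>0$. So the term $n=0$ gives a natural isomorphism
\begin{equation}\label{bottom}
\Hom_{K_L}(E_\eta,J)\cong\Hom_K(W_\eta,\cL_q(J)).
\end{equation}

\begin{lem}\label{homs}
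Let $\|\eta\|=\|\tau\|$. If $\lambda(\eta)\ne\lambda(\tau)$, then $\Hom_{\fg,K}(\Delta_\eta,\Delta_\tau)=0$. If $\lambda(\eta)=\lambda(\tau)$, then $\cL_q$ maps $\Hom_{\fl,K_L}(J_\eta,J_\tau)$ bijectively onto $\Hom_{\fg,K}(\Delta_\eta,\Delta_\tau)$.
\end{lem}

\begin{proof}
We have $\Hom_{\fg,K}(\Delta_\eta,\Delta_\tau)=\Hom_K(W_\eta,\Delta_\tau)$. If this is nonzero, the equality case of Lemma \ref{weights}(2) shows that $\lambda(\eta)\in W_K\lambda(\tau)$. Both vectors are dominant, so they are equal.

Assume that they are equal. Then $\langle\eta,\lambda\rangle=\langle\tau,\lambda\rangle$, so (\ref{bottom}) applies to $J_\tau$. The map $\res$ for $\eta$ is induced by the inclusion $U(\fk)\otimes_{U(\fq\cap\fk)}E_\eta\subset U(\fg)\otimes_{U(\fq)}J_\eta$. Hence (\ref{bottom}) sends the generating map $E_\eta\to J_\eta$ to the generating map $W_\eta\to\Delta_\eta$. By naturality, the map in the lemma is (\ref{bottom}) for $J=J_\tau$.
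\end{proof}

\section{The Method of Standard Filtrations}

Let $\fa_0\subset\fl\cap\fs_0$ be maximal abelian, of dimension $r$, and let $M$ be its centralizer in $K_0\cap L$. Write $I_L(\delta,\nu)$ for the $(\fl,K_L)$--module of the normalized principal series of $L_0$ with parameters $\delta\in\widehat M$ and $\nu\in\fa^*$. A $K_L$--type is \emph{fine} if its Vogan parameter for $L_0$ is orthogonal to all weights of $\fl$. We quote the following.

\begin{thm}[Vogan, Delorme]\label{VD}
Suppose that $L_0$ has a fine $K_L$--type.

{\rm(1) \cite[Chapters 4--5]{V1}} $L_0$ is quasisplit. The restriction to $M$ of a fine $K_L$--type is the sum of the characters in one Weyl group orbit, each taken once. Let $\delta$ be such a character, and let $A(\delta)$ be the set of fine $K_L$--types containing it. The stabilizer of $\delta$ in the Weyl group has a normal reflection subgroup $W^0_\delta$, with quotient $R$ an elementary abelian $2$--group.

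{\rm(2) \cite{D1}} For $E,E'\in A(\delta)$, a homomorphism $U(\fl)\otimes_{U(\fl\cap\fk)}E\to U(\fl)\otimes_{U(\fl\cap\fk)}E'$ induces a map of lines
$$\Hom_{K_L}(E',I_L(\delta,\nu))\to\Hom_{K_L}(E,I_L(\delta,\nu)),$$
and hence a polynomial in $\nu$. There is a bijection $E\mapsto\varepsilon_E$ from $A(\delta)$ to $\widehat R$ such that the polynomials so obtained are exactly the $W^0_\delta$--invariant ones which transform under $R$ by $\varepsilon_E\varepsilon_{E'}$.
\end{thm}

The polynomial determines the homomorphism, because the generalized Harish--Chandra homomorphism is injective \cite{L}. For the same reason there is no nonzero homomorphism when $E$ and $E'$ have no $M$--type in common.

Let us check that the theorem applies. Let $\sigma_c$ be half the sum of the weights of $\bar\fu\cap\fk$, so that $\rho_c-\sigma_c$ is the half sum for $K_L$. The highest weight $e=\tau+2\sigma_c$ of $E_\tau$ satisfies
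\begin{equation}\label{fine}
e+(\rho_c-\sigma_c)\ \in\ (\lambda+\sigma+\sigma_c)+\cS_L .
\end{equation}
The vector $\lambda+\sigma+\sigma_c$ is orthogonal to the weights of $\fl$. So $E_\tau$ is fine, say $E_\tau\in A(\delta)$.

All members of $A(\delta)$ have the same central character, so their highest weights $e$ also satisfy (\ref{fine}). For such an $e$ put $\eta=e-2\sigma_c$. Then $\eta+\rho_c=\lambda+p$ with $p\in\sigma+\cS_L$. If $\alpha$ is a root of $\fk$ with $\langle\alpha,\lambda\rangle>0$, the inequality $\langle s_\alpha p,\lambda\rangle\leqq\langle p,\lambda\rangle$ gives $\langle p,\alpha\rangle\geqq0$. Thus $\eta+\rho_c$ is strictly dominant, and $\eta$ is a $K$--type with $\lambda(\eta)=\lambda$. Hence $A(\delta)=\{E_\eta:\eta\in\cA\}$ for a finite set $\cA$ of $K$--types, which we call the \emph{class} of $\tau$.

Put $\Delta_\cA=\bigoplus_{\eta\in\cA}\Delta_\eta$ and $\Lambda_\cA=\End_{\fg,K}(\Delta_\cA)$. Let $e_\eta\in\Lambda_\cA$ be the projection onto $\Delta_\eta$. The ring $B=\C[\fa^*]^{W_\delta^0}$ is a polynomial ring, with generators on which $R$ acts linearly. Lemma \ref{homs} and Theorem \ref{VD} give
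\begin{equation}\label{crossed}
\Lambda_\cA\cong B\rtimes R,
\end{equation}
where the $e_\eta$ correspond to the minimal idempotents of $\C[R]$. There are no nonzero homomorphisms between different classes of the same norm.

Finally we recall Vogan's construction of the tempered representations with real infinitesimal character (\cite[Chapter 6]{V1}, \cite[Chapter XI]{KV}, \cite{V2}):
\begin{equation}\label{tempiric}
\cL_q(I_L(\delta,0))=\bigoplus_{\eta\in\cA}\pi_\eta,\qquad \cL_b(I_L(\delta,0))=0\ \text{ for }b\ne q.
\end{equation}
Here $\pi_\eta$ is irreducible. Its only lowest $K$--type is $\eta$, with multiplicity one.

\begin{prop}\label{projective}
For every $K$--type $\gamma$ there is an isomorphism of left $\Lambda_\cA$--modules
$$\Hom_K(W_\gamma,\Delta_\cA)\cong\bigoplus_{\tau\in\cA}(\Lambda_\cA e_\tau)^{\oplus[\pi_\tau:\gamma]}.$$
\end{prop}

\begin{proof}
Write $N_\gamma$ for the left side and put $J=\bigoplus_{\tau\in\cA}J_\tau$. Choose $z=(z_1,\dots,z_r)$ in the center of $U(\fl)$ whose symbols have no common zero on $\fa^*$ other than the origin. By Kostant and Rallis \cite{KR}, $\Sym(\fl\cap\fs)$ is the tensor product of its polynomial ring of invariants and a $K_L$--module isomorphic to $\operatorname{Ind}_M^{K_0\cap L}\C$. So the symbols of the $z_i$ form a regular sequence on $\operatorname{gr}J$. It follows that $z-c$ is a regular sequence on $J$ for every $c\in\C^r$. By Theorem \ref{VD}(1), it also follows that the $K_L$--character of $J/zJ$ is a multiple of that of $I_L(\delta,0)$.

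Apply $\cL$ to the Koszul resolution of $J/(z-c)J$. By Proposition \ref{delta}, $\cL_{q+i}(J/(z-c)J)$ is the $i$--th Koszul homology of $z-c$ on $\Delta_\cA$. This vanishes for $i>0$, because $\cL_b=0$ for $b>q$.

The module $N_\gamma$ is finitely generated over the center of $U(\fg)$, as each $\Hom_K(W_\gamma,P_\tau)$ is. So it is finitely generated over $\Lambda_\cA$, and hence over $B$. The ring $B$ has dimension $r$ and is finite over $\C[z]$. The vanishing of Koszul homology thus says that $N_\gamma$ is a maximal Cohen--Macaulay module over the regular ring $B$. It is therefore projective over $B$.

By (\ref{crossed}), $N_\gamma$ is an $R$--equivariant vector bundle on a linear representation of the abelian group $R$. Such bundles are equivariantly trivial \cite{MMP}. Thus
$$N_\gamma\cong\bigoplus_{\tau\in\cA}(\Lambda_\cA e_\tau)^{\oplus m(\gamma,\tau)}$$
for certain integers $m(\gamma,\tau)$.

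To find them, divide $\Delta_\tau$ by the images of all homomorphisms $\Delta_\eta\to\Delta_\tau$, $\eta\in\cA$, whose polynomial vanishes at $\nu=0$. These include all homomorphisms with $\eta\neq\tau$. By (\ref{crossed}), the quotient contains $\gamma$ exactly $m(\gamma,\tau)$ times. Now apply $\cL_q$ to a nonzero map $J_\tau\to I_L(\delta,0)$. The result factors through that quotient, and by (\ref{bottom}) and (\ref{tempiric}) its image is $\pi_\tau$. So
$$m(\gamma,\tau)\geqq[\pi_\tau:\gamma].$$

On the other hand, (\ref{blattner}) computes the Euler characteristic of $\cL$ from the $K_L$--character of its argument, and only finitely many $n$ contribute to a given $K$--type. So the $K$--character of $\Delta_\cA/z\Delta_\cA$ is a multiple of that of $\bigoplus_{\tau\in\cA}\pi_\tau$. The multiplicity of $\gamma$ in the former is $\dim(B/zB)\sum_\tau m(\gamma,\tau)$. Hence
$$\sum_{\tau\in\cA}m(\gamma,\tau)=\text{const}\cdot\sum_{\tau\in\cA}[\pi_\tau:\gamma]$$
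for all $\gamma$. For $\gamma\in\cA$ we have $N_\gamma=\Lambda_\cA e_\gamma$, and both sums equal $1$. So the constant is $1$, and all the inequalities are equalities.
\end{proof}

We now come to the reciprocity law on which completeness rests.

\begin{thm}\label{BGG}
For every $K$--type $\gamma$ and every $k\geqq0$ there is an exact sequence
$$0\to\bigoplus_{\|\tau\|=c_k}\Delta_\tau^{\oplus[\pi_\tau:\gamma]}\to P_\gamma^k\to P_\gamma^{k+1}\to0 .$$
Here $P^0_\gamma=P_\gamma$, and $P^k_\gamma=0$ when $c_k>\|\gamma\|$.
\end{thm}

\begin{proof}
Write $S_k$ for the direct sum. We first construct the map $S_k\to P^k_\gamma$.

The space $\Hom_K(W_\tau,P_\gamma^k)$ is the space of invariant differential operators from $\W_\gamma$ to $\W_\tau$, modulo those which factor through a sum of bundles of norm less than $c_k$. Take formal adjoints on $G_0/K_0$. This is conjugate linear, reverses composition, and preserves the class of operators that so factor. It therefore gives a conjugate linear anti--automorphism of
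$$\Lambda_k=\End_{\fg,K}\Big(\bigoplus_{\|\tau\|=c_k}\Delta_\tau\Big)=\prod\Lambda_\cA$$
which fixes each $e_\tau$. Compatibly with this, it carries the left module $\bigoplus_\tau\Hom_K(W_\gamma,\Delta_\tau)$ to the right module $\bigoplus_\tau\Hom_K(W_\tau,P_\gamma^k)$. By Proposition \ref{projective}, the latter is isomorphic to $\bigoplus_\tau(e_\tau\Lambda_k)^{\oplus[\pi_\tau:\gamma]}$. The generators of these summands define a homomorphism $S_k\to P_\gamma^k$ which is bijective on $K$--types of norm $c_k$.

To prove exactness we work in the bounded derived category of $(\fg,K)$--modules. We construct objects $X_k$, with $X_0=P_\gamma$, and distinguished triangles $S_k\to X_k\to X_{k+1}$, such that
\begin{itemize}
\item[(a)] all cohomology modules of $X_k$ lie in $\cC_k$;
\item[(b)] for $V\in\cC_k$, the map $P_\gamma\to X_k$ induces $\Ext^*(X_k,V)\cong\Ext^*(P_\gamma,V)$.
\end{itemize}
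Suppose that $X_k$ is given. Testing (b) on its highest nonzero cohomology module shows that $H^j(X_k)=0$ for $j>0$. Then (b) gives $H^0(X_k)=P_\gamma^k$.

Let $\|\tau\|=c_k$. By (a) and the last assertion of Proposition \ref{delta},
$$\Hom(\Delta_\tau,X_k)=\Hom(\Delta_\tau,H^0(X_k)).$$
So $S_k\to P_\gamma^k$ lifts to a morphism $S_k\to X_k$. Let $X_{k+1}$ be its cone. It satisfies (b), since $\Ext^*(\Delta_\tau,V)=0$ for $V\in\cC_{k+1}$.

For (a), denote $K$--finite duals by $V^\vee$. Duality preserves $\cC_k$, and the standard complex for $\Ext$ shows that $\Ext^a(V,\Delta_\tau^\vee)=\Ext^a(\Delta_\tau,V^\vee)$. For $V\in\cC_k$ this vanishes if $a>0$, and it equals $\Hom_K(W_\tau,V^\vee)$ if $a=0$. Hence, for $j>0$,
$$\Hom_K\big(W_\tau,H^{-j}(X_k)^\vee\big)=\Ext^j(X_k,\Delta_\tau^\vee)=\Ext^j(P_\gamma,\Delta_\tau^\vee)=0 .$$
So $K$--types of norm $c_k$ occur in the cohomology of $X_k$ only in degree zero, and there $S_k\to X_k$ is bijective on them. Thus $X_{k+1}$ satisfies (a).

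If $c_k>\|\gamma\|$, then $\Ext^*(P_\gamma,V)=0$ for all $V\in\cC_k$, and (a) and (b) force $X_k=0$. By descending induction along the triangles, every $X_k$ has cohomology only in degree zero. So $X_k=P_\gamma^k$, and the triangles are the required exact sequences.
\end{proof}

\section{The Image and DFT--Completeness}

We first write down the differential equations. For a $(\fg,K)$--module $V$, the complex $(C(V),d_0)$ is the direct sum of the complexes $\Hom_K(W_\eta,V)\otimes C(W_\eta)$. Give each finite dimensional space $C(W_\eta)$ an inner product for which the bidegrees are orthogonal. The Hodge decomposition for $d_0$ then provides the inclusion $\iota$ of the harmonic cochains (\ref{E1}), the projection $\kappa$ onto them, and a homotopy $h$ with
$$1-\iota\kappa=d_0h+hd_0.$$
These operators preserve $j$ and use only the $K$--module structure of $V$. For $f\in\Hom_K(W_\tau,V)$ define
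\begin{equation}\label{operators}
\widetilde f=\sum_{n=0}^{q}(-hd')^n\iota f\ \in C^q(V),\qquad \cD f=\kappa\,d'\widetilde f .
\end{equation}
Let $\cD_j$ be the component of $\cD$ in bidegree $(j,q+1-j)$, where $1\leqq j\leqq q+1$. It is natural in $V$ and contains at most $j$ factors $d'$. So for $V=\cO(\Omega)_K$ it is an invariant differential operator of order at most $j$ on $\Gamma(\tau)$. By (\ref{E1}), its target is the homogeneous bundle with fiber
$$H^{q+1-j}(C_0;\cO(\Lambda^j\mathbb N\otimes\E)),$$
where $\mathbb N$ is the normal bundle of $C_0$ in $Z$. In the discrete series case $\cD_1$ is Schmid's operator.

\begin{thm}\label{range}
Let $\tau$ be any $K$--type.

{\rm(1)} $H^p(Y_\tau;\cO(\E_\tau))=0$ for $p\ne q$.

{\rm(2)} $H^q(Y_\tau;\cO(\E_\tau))$ is a Fr\'echet space. The transform $\cP$ is a topological $G_0$--isomorphism from it onto the space of $f\in\Gamma(\tau)$ killed by all invariant differential operators into bundles $\W_\eta$ with $\|\eta\|<\|\tau\|$.

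{\rm(3)} That space is the common kernel of $\cD_1,\dots,\cD_{q+1}$. For $f$ in it, the relative holomorphic form $\widetilde f$ of {\rm(\ref{operators})} represents $\cP^{-1}f$.
\end{thm}

\begin{proof}
Lemma \ref{deRham} and Proposition \ref{delta} give
\begin{equation}\label{ext}
H^p(Y_\tau;\cO(\E_\tau))\cong\Ext^{p-q}_{\fg,K}(\Delta_\tau,\cO(\Omega)_K).
\end{equation}
This proves (1) for $p<q$, and Theorem \ref{vanishing} proves it for $p>q$.

For $p=q$, the isomorphism turns $\cP$ into the inclusion $\Sol(\Delta_\tau)\subset\Gamma(\tau)$. So $\cP$ is a continuous bijection onto the closed subspace described in (2). Its source is then Hausdorff, hence Fr\'echet, and the open mapping theorem completes the proof of (2).

The targets of the $\cD_j$ are sums of bundles $\W_\eta$ with $\|\eta\|<\|\tau\|$. So $\cD$ kills the image of $\cP$. Conversely, $\widetilde f=\iota f-hd'\widetilde f$, and $d^2=0$ gives $d_0d'=-d'd$. Therefore
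$$d\widetilde f=(1-d_0h)d'\widetilde f=(\iota\kappa+hd_0)d'\widetilde f=\iota\,\cD f-hd'\,d\widetilde f .$$
The operator $hd'$ is nilpotent, so $\cD f=0$ implies $d\widetilde f=0$. The component of $\widetilde f$ with $j=0$ is $\iota f$. Hence $\res[\widetilde f]=f$.
\end{proof}

Every $G$--homogeneous holomorphic vector bundle on $G/K$ is a direct sum of bundles $\W_\gamma$. So the next theorem covers all of them.

\begin{thm}\label{complete}
For every $K$--type $\gamma$, the closed $G_0$--submodules {\rm(\ref{filtration})} form a finite filtration
$$H^0(\cU;\cO(\W_\gamma))=\Gamma^0(\gamma)\supset\Gamma^1(\gamma)\supset\cdots,$$
with $\Gamma^k(\gamma)=0$ for $c_k>\|\gamma\|$. There are topological $G_0$--isomorphisms
$$\Gamma^k(\gamma)/\Gamma^{k+1}(\gamma)\ \cong\ \bigoplus_{\|\tau\|=c_k}H^{q(\tau)}(Y_\tau;\cO(\E_\tau))^{\oplus[\pi_\tau:\gamma]},$$
given by invariant differential operators followed by inverse double fibration transforms.
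\end{thm}

\begin{proof}
By (\ref{ext}) and Theorem \ref{vanishing}, $\Ext^1_{\fg,K}(\Delta_\tau,\cO(\Omega)_K)=0$ for every $\tau$. By Theorem \ref{BGG}, $P_\gamma^{k+1}$ has a finite filtration with quotients of the form $\Delta_\tau$. So $\Ext^1_{\fg,K}(P_\gamma^{k+1},\cO(\Omega)_K)=0$. Applying $\Sol$ to the sequence of Theorem \ref{BGG} now gives an exact sequence of Fr\'echet $G_0$--modules
$$0\to\Gamma^{k+1}(\gamma)\to\Gamma^k(\gamma)\to\bigoplus_{\|\tau\|=c_k}\Sol(\Delta_\tau)^{\oplus[\pi_\tau:\gamma]}\to0 .$$
The surjection is given by invariant differential operators, because every homomorphism $\Delta_\tau\to P^k_\gamma$ lifts to a homomorphism $P_\tau\to P_\gamma$. Theorem \ref{range} and the open mapping theorem finish the proof.
\end{proof}

\begin{cor}\label{BW}
Let $V$ be an irreducible $(\fg,K)$--module. Then
$$\Hom_{\fg,K}\big(V^\vee,H^{q}(Y_\tau;\cO(\E_\tau))\big)$$
has dimension one if $\tau$ is a lowest $K$--type of $V$, and is zero otherwise. In particular, every irreducible admissible representation of $G_0$ embeds infinitesimally in one of these cohomology spaces.
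\end{cor}

\begin{proof}
Evaluation at $x_0$ embeds $\Hom_{\fg,K}(V^\vee,\Gamma(\gamma))$ in $\Hom_K(W_\gamma,V)=\Hom_{\fg,K}(P_\gamma,V)$. By Proposition \ref{known}(4), matrix coefficients give an inverse. This bijection is compatible with invariant differential operators. By Theorem \ref{range}, the space in question is therefore $\Hom_{\fg,K}(\Delta_\tau,V)$. That is zero unless $\tau$ is a $K$--type of smallest norm in $V$. In that case it is $\Hom_K(W_\tau,V)$, and lowest $K$--types have multiplicity one \cite{V1}.
\end{proof}

To illustrate, we return to $G_0=SL_3(\mathbb R)$. The $K$--types are the integers $l\geqq0$, with $\dim W_l=2l+1$. Taking the root of $\fk$ as unit, we have $\cS=[-\frac32,\frac32]$ and $\|l\|=\max(0,l-1)$. For $l=0,1$ the manifold $Y_l$ is $\cU$. For $l\geqq2$ it is the $4$--dimensional manifold $Y$ of the introduction, $q=1$, and $\E_l$ is a line bundle. The representation $\pi_l$ is then induced from a discrete series whose $O(2)$--types are $l,l+2,\dots$. Theorem \ref{complete} reads
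$$\operatorname{gr}\Gamma(n)\ \cong\ \Gamma(0)^{\oplus a}\oplus\Gamma(1)^{\oplus b}\oplus\bigoplus_{l=2}^{n}H^1(Y;\cO(\E_l))^{\oplus(1+\lfloor(n-l)/2\rfloor)} .$$
Here $a$ is the dimension of the subspace of $W_n$ fixed by the diagonal matrices of $SO(3)$, and $a+3b=2n+1$.

\end{document}
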